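\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\hess}{{\mathcal H}}
\newcommand{\Der}{{\mathcal D}}
\newcommand{\Nul}{{\mathcal N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tp}{^{\rm t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Biduality and singular Hessians\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biduality theorem for projective varieties can fail in characteristic $p>0$. We determine how large $p$ has to be, in terms of the defining equations, for it to hold. Every irreducible component of a set defined by forms of degree less than $p$ is reflexive, whatever its dimension, codimension and singularities. For every $p$, biduality fails for a smooth curve defined by forms of degree at most $p$. In particular, all varieties cut out by quadrics are reflexive in odd characteristic. These include flag varieties and Schubert varieties.

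The same method solves Hesse's problem in at most four variables in positive characteristic. For a polynomial of degree at most $p$, the rank of the Hessian matrix equals the transcendence degree of the partial derivatives. If $2\le d<p$, then a form of degree $d$ with Hessian rank $r\le3$ is a polynomial in $r$ linear forms. These two degree bounds are sharp as well.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$, and tuples of variables $X=(X_1,\ldots,X_n)$ and $Y=(Y_1,\ldots,Y_n)$. For vectors $a$ and $b$, put $a\cdot b=\sum_i a_ib_i$. The gradient and the Hessian matrix of $f\in K[X]$ are
$$
\nabla f=\Big(\frac{\partial f}{\partial X_i}\Big)_i
\qquad\mbox{and}\qquad
\hess f=\Big(\frac{\partial^2 f}{\partial X_i\,\partial X_j}\Big)_{i,j},
$$
and $\rk\hess f$ is the rank over $K(X)$.

By a \emph{cone} we mean an irreducible closed subset $V$ of $K^n$ which is stable under scalar multiplication. We identify a projective variety with its cone. Let $T_aV$ be the Zariski tangent space at $a$. The \emph{conormal variety} $\Lambda(V)$ is the closure of
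$$
\{(a,b)\in K^n\times K^n \mid a \mbox{ is a smooth point of } V \mbox{ and } b\cdot T_aV=0\}.
$$
It is irreducible of dimension $n$. The closure of its second projection is the \emph{dual} $V^*$. One calls $V$ \emph{reflexive} if interchanging the two factors maps $\Lambda(V)$ onto $\Lambda(V^*)$. In that case $V^{**}=V$.

In characteristic zero, the following statements hold.
\begin{enumerate}[\upshape (i)]

\item Every cone is reflexive.

\item $\rk\hess f=\trdeg_K K(\nabla f)$ for every $f\in K[X]$.

\item If $f$ is a form of degree $d\ge2$ and $r=\rk\hess f\le3$, then $f$ is a polynomial in $r$ linear forms.

\end{enumerate}
Statement (i) is the biduality theorem, see \cite{Kle}, and (ii) is a case of the Jacobian criterion. For $n\le4$, statement (iii) is the theorem of Gordan and Noether \cite{GN} on Hesse's claim that a form with Hessian determinant zero can be written in fewer variables. For arbitrary $n$, see \cite[Cor.~7.3]{dB}.

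From now on, $K$ has characteristic $p>0$. Then all three statements are false. This raises the problem of finding, for equations of given degree, the characteristics in which they remain true. We obtain the following answer.
\begin{enumerate}[\upshape (i$'$)]

\item Statement (i) holds for every irreducible component of a set defined by forms of degree less than $p$. It can fail for forms of degree at most $p$ (theorem \ref{main}).

\item Statement (ii) holds if $\deg f\le p$. It can fail if $\deg f=p+1$ (theorem \ref{gradient}).

\item Statement (iii) holds if $d<p$. It fails for some ternary form of each degree $d\ge p$ (theorem \ref{smallrank}).

\end{enumerate}
None of these bounds depends on $n$. We do not extend the classification of Gordan and Noether in five variables to characteristic $p$.

\subsection{Earlier conditions on the characteristic}

Wallace \cite{Wal} showed that $V$ is reflexive if and only if the map $\Lambda(V)\to V^*$ is separable. Katz \cite{Kat} and Hefez and Kleiman \cite{HK} expressed this in terms of the rank of a Hessian. To apply their criterion, one has to compare that rank with the dimension of $V^*$, and this has been done for particular classes of varieties. Veronese embeddings are treated in \cite{Kat}, Grassmannians and Segre products of two projective spaces in \cite{HT}, and arbitrary Segre products in \cite{Kaj}. All these projective spaces and Grassmannians are cut out by quadrics in the embeddings concerned, so for odd $p$ their reflexivity is a case of (i$'$).

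For curves, (i$'$) is known: if $p$ is odd, then a nonreflexive curve has contact of order at least $p$ with its general tangent line \cite{HK,Hef}. This does not settle higher dimensions, because a general curve section of a nonreflexive variety can be reflexive.

In any dimension, the inseparable degree of $\Lambda(V)\to V^*$ divides a polar degree, see \cite{Kle}. So a smooth hypersurface of degree $d$ is reflexive if $p\nmid d(d-1)$. For a singular hypersurface in $\PP^{n-1}$, the same argument asks for $p>d(d-1)^{n-2}$. We know of no earlier bound for arbitrary varieties which is independent of the dimension.

The situation for (ii) is similar. The Jacobian criterion holds for polynomials of degree at most $e$ and transcendence degree $r$ if $p>e^r$ \cite{DGW,BMS}. The condition $p>e$ is not enough: $X_1^3X_2$ and $X_1X_2^4$ are algebraically independent, but their Jacobian determinant vanishes if $p=11$. So (ii$'$) depends on the symmetry of the Hessian matrix.

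\subsection{Linear spaces up to order $p$}

In characteristic zero, a gradient map is constant along the kernel of the Hessian matrix. This goes back to \cite{GN}. The corresponding local computation for Gauss maps can be found in \cite{GH}.

In section \ref{sec:pairs}, we show that this computation remains valid up to order $p$, without any separability assumption. An equation of degree less than $p$ which vanishes to order $p$ on a linear space vanishes on it identically. This last step is familiar from the theory of curves, and from Voloch's work on the flecnode theorem \cite{Vol}. It gives (ii$'$) in section \ref{sec:gradient}.

For (i$'$), there is a further difficulty. The equations of $\Lambda(V)$ involve large minors, so they need not have small degree. We only obtain a linear space which is contained in $V$. In section \ref{sec:conormal}, we differentiate the family of these linear spaces to show that they lift to $\Lambda(V)$. A related study of separability, for Gauss maps, is due to Furukawa \cite{Fur}.

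\subsection{Small Hessian rank}

In section \ref{sec:small}, we derive (iii$'$) from (ii$'$). For $n\le4$, we follow the strategy of \cite{GN}, see also \cite{dB5}. The auxiliary polynomials in that strategy may have degree larger than $p$, so we use their invariance under translations instead of their derivatives. To pass from $r+1$ variables to any number of variables, we use the restriction technique of \cite[\S2]{dB}.

\section{Lagrangian pairs} \label{sec:pairs}

Let $L$ be a finitely generated extension field of $K$, and let $\Der$ be the $L$-vector space of $K$-derivations of $L$. Since $K$ is perfect, $\dim_L\Der=\trdeg_K L$. Derivations act on vectors componentwise. For $y\in L^n$, put $\Der y=\{Dy\mid D\in\Der\}$.

Let $Z\subseteq K^n$ be the variety with generic point $y$. Differentiating the equations of $Z$ gives $\Der y\subseteq T_yZ$, where the tangent space is taken over $L$. As the generic point is smooth,
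\begin{equation} \label{rankle}
\dim_L\Der y\le\dim_L T_yZ=\trdeg_K K(y).
\end{equation}

\begin{definition}
Let $x,y\in L^n$. We call $(x,y)$ a \emph{Lagrangian pair} if
\begin{enumerate}[\upshape (i)]
\item $L=K(x,y)$ and $\trdeg_K L=n$;
\item $Dx\cdot Ey=Ex\cdot Dy$ for all $D,E\in\Der$.
\end{enumerate}
For such a pair, put
$$
\Nul=\{D\in\Der\mid Dy=0\},\qquad W=\{Dx\mid D\in\Nul\},\qquad k=\dim_L W.
$$
Let $w_1,\ldots,w_k$ be the basis of $W$ in reduced echelon form, with pivots $i_1,\ldots,i_k$. So coordinate $i_l$ of $w_j$ is $1$ if $l=j$, and $0$ otherwise. With new variables $t=(t_1,\ldots,t_k)$, define
$$
x(t)=x+t_1w_1+\cdots+t_kw_k.
$$
\end{definition}

We extend each $D\in\Der$ to $L(t)$ by $Dt_j=0$ for all $j$.

\begin{proposition} \label{kernel}
Let $(x,y)$ be a Lagrangian pair.
\begin{enumerate}[\upshape (i)]
\item $W=(\Der y)^\perp$. In particular, $k=n-\dim_L\Der y$.
\item $Dw_j=0$ for all $D\in\Nul$ and all $j$.
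\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $D\in\Nul$ and $E\in\Der$, then $Dx\cdot Ey=Ex\cdot Dy=0$. So $W\subseteq(\Der y)^\perp$. Since $x$ and $y$ generate $L$, the map $D\mapsto Dx$ is injective on $\Nul$. Hence $k=\dim_L\Nul=n-\dim_L\Der y$, and the inclusion is an equality.

(ii) Let $D\in\Nul$ and $E\in\Der$. Apply $D$ to $w_j\cdot Ey=0$. Using $Dy=0$ and $[D,E]\in\Der$, we find
$$
Dw_j\cdot Ey=-w_j\cdot DEy=-w_j\cdot[D,E]y=0.
$$
So $Dw_j\in W$ by (i). The pivot coordinates of $w_j$ are constants, so those of $Dw_j$ are zero. A vector in $W$ is determined by its pivot coordinates, and therefore $Dw_j=0$.
\end{proof}

\begin{theorem} \label{contact}
Let $(x,y)$ be a Lagrangian pair, and let $g\in K[X,Y]$ satisfy $g(x,y)=0$. Put $G=g(x(t),y)\in L[t]$. Then either $G=0$, or the order of $G$ at $t=0$ is a positive multiple of $p$.

In particular, $G=0$ if the degree of $g$ with respect to $X$ is less than $p$.
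\end{theorem}

\begin{proof}
Take $D_j\in\Nul$ with $D_jx=w_j$. By proposition \ref{kernel} (ii),
$$
D_j\,x(t)=w_j=\frac{\partial}{\partial t_j}x(t)
\qquad\mbox{and}\qquad
D_j\,y=0=\frac{\partial}{\partial t_j}y.
$$
As $g$ has coefficients in $K$, it follows that $D_jG=\partial G/\partial t_j$.

Let $G_m$ be the part of $G$ of degree $m$ in $t$. Suppose that $G\ne0$, and take $m$ minimal with $G_m\ne0$. Then $m\ge1$, because $G_0=g(x,y)=0$. Comparing the parts of degree $m-1$ gives
$$
\frac{\partial G_m}{\partial t_j}=D_jG_{m-1}=0
$$
for all $j$. Euler's formula yields $mG_m=0$, so $p\mid m$.
\end{proof}

\begin{lemma} \label{ruled}
Let $(x,y)$ be a Lagrangian pair. Suppose that every polynomial in $K[X,Y]$ which vanishes at $(x,y)$ also vanishes at $(x(t),y)$. Then equality holds in \eqref{rankle}.
\end{lemma}

\begin{proof}
By assumption, $K[x(t),y]$ is a quotient of $K[x,y]$, so its transcendence degree is at most $n$. It contains the pivot coordinates $x_{i_j}+t_j$ of $x(t)$, which are algebraically independent over $L$, and hence over $K(y)$. So
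$$
\trdeg_K K(y)\le n-k=\dim_L\Der y. \qedhere
$$
\end{proof}

\section{Gradient maps} \label{sec:gradient}

\begin{theorem} \label{gradient}
Let $f\in K[X]$ have degree at most $p$.
\begin{enumerate}[\upshape (i)]
\item If $w\in K(X)^n$ and $(\hess f)\,w=0$, then
$$
(\nabla f)(X+sw)=(\nabla f)(X),
$$
where $s$ is a new variable.
\item $\rk\hess f=\trdeg_K K(\nabla f)$.
\end{enumerate}
Both claims are false for $f=X_1^{p+1}$.
\end{theorem}

\begin{proof}
Take $L=K(x)$, where $x_1,\ldots,x_n$ are algebraically independent, and put $y=(\nabla f)(x)$. Then $Dy=(\hess f)(x)\,Dx$, and $Dx$ runs through $L^n$. Since $\hess f$ is symmetric, $(x,y)$ is a Lagrangian pair. The space $\Der y$ is the image of $(\hess f)(x)$, and $W$ is its kernel.

The ideal of $(x,y)$ is generated by the polynomials $Y_i-\partial f/\partial X_i$, whose degrees with respect to $X$ are less than $p$. By theorem \ref{contact}, they vanish at $(x(t),y)$. If $w(x)=\sum_j c_jw_j$, then we obtain (i) by substituting $t_j=sc_j$. Lemma \ref{ruled} gives (ii).

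If $f=X_1^{p+1}$, then $\hess f=0$ while $\partial f/\partial X_1=X_1^p$. This proves the last claim.
\end{proof}

\section{Conormal varieties} \label{sec:conormal}

In this section, $V$ is a cone of dimension $m$, $L$ is the function field of $\Lambda(V)$, and $(x,y)$ is the generic point of $\Lambda(V)$. So $x$ and $y$ are generic points of $V$ and $V^*$ respectively. We say that a point with coordinates in an extension field lies on a variety over $K$ if it satisfies the equations of that variety.

\begin{lemma} \label{conormal}
The pair $(x,y)$ is Lagrangian, and $\Der x=T_xV$. Moreover,
\begin{equation} \label{legendre}
y\cdot Ex=0\qquad\mbox{and}\qquad x\cdot Ey=0
\end{equation}
for all $E\in\Der$.
\end{lemma}

\begin{proof}
Over the smooth locus of $V$, the conormal variety is a vector bundle. So $L$ is purely transcendental over $K(x)$, and every $K$-derivation from $K(x)$ to $L$ extends to $L$. This gives $\Der x=T_xV$.

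The first equation in \eqref{legendre} now follows from the definition of $\Lambda(V)$. Since $V$ is a cone, $x\in T_xV$, so $x\cdot y=0$. Applying $E$ gives the second equation.

For $D,E\in\Der$, we have
$$
0=D(y\cdot Ex)-E(y\cdot Dx)=Dy\cdot Ex-Ey\cdot Dx+y\cdot[D,E]x.
$$
The last term vanishes by \eqref{legendre}. As $\dim\Lambda(V)=n$, the pair is Lagrangian.
\end{proof}

The following criterion needs no condition on the degree. Its second statement refers to the equations of $V$ only, and not to those of $\Lambda(V)$ or to the dimension of $V^*$.

\begin{theorem} \label{criterion}
The following statements are equivalent:
\begin{enumerate}[\upshape (1)]
\item $V$ is reflexive;
\item $x(t)$ lies on $V$;
\item $(x(t),y)$ lies on $\Lambda(V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\mbox{}
\begin{description}

\item[(2) $\Rightarrow$ (3)]
Since $x(t)$ specializes to $x$ at $t=0$, it is a smooth point of $V$. So $T_{x(t)}V$ has dimension $m$ over $L(t)$.

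Let $E\in\Der$. If we apply $E$ to $g(x(t))=0$ for each equation $g$ of $V$, then we see that
$$
E\,x(t)=Ex+t_1Ew_1+\cdots+t_kEw_k
$$
belongs to $T_{x(t)}V$. At $t=0$, these vectors span $\Der x=T_xV$, which has dimension $m$. Rank cannot increase under specialization, so the vectors $E\,x(t)$ span $T_{x(t)}V$.

It remains to show that $y\cdot E\,x(t)=0$. By \eqref{legendre}, $y\cdot Ex=0$. Since $w_j\in\Der x$, we also have $y\cdot w_j=0$. Consequently,
$$
y\cdot Ew_j=-Ey\cdot w_j=0,
$$
where the last equality is proposition \ref{kernel} (i). This proves (3).

\item[(3) $\Rightarrow$ (1)]
Lemma \ref{ruled} applies, so $\Der y=T_yV^*$. By \eqref{legendre}, $x\cdot T_yV^*=0$. Hence $(y,x)$ lies on $\Lambda(V^*)$. So interchanging the factors maps $\Lambda(V)$ into $\Lambda(V^*)$. Both varieties are irreducible of dimension $n$, which gives (1).

\item[(1) $\Rightarrow$ (2)]
Now $(y,x)$ is the generic point of $\Lambda(V^*)$. Lemma \ref{conormal}, applied to $V^*$, gives $\Der y=T_yV^*$. The vectors $x$ and $w_1,\ldots,w_k$ are orthogonal to $\Der y$. So $(y,x(t))$ lies on $\Lambda(V^*)$, and $x(t)$ lies on $V^{**}=V$. \qedhere

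\end{description}
\end{proof}

\begin{theorem}[Main theorem] \label{main}
Let $K$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}[\upshape (i)]
\item Let $g_1,\ldots,g_q\in K[X]$ be forms of degree less than $p$. Then every irreducible component $V$ of their common zero set is reflexive.
\item There is a smooth curve in $\PP^3$ which is the common zero set of forms of degree at most $p$, and whose cone $V$ satisfies $V^{**}\ne V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By lemma \ref{conormal} and theorem \ref{contact}, $g_i(x(t))=0$ for all $i$. Choose $h\in K[X]$ which vanishes on all other components of the zero set, but not on $V$. Then $h(x)\ne0$, so $h(x(t))\ne0$.

Let $g$ be any equation of $V$. Some power of $gh$ belongs to the ideal $(g_1,\ldots,g_q)$. Since $L[t]$ is a domain, $g(x(t))=0$. So $x(t)$ lies on $V$, and theorem \ref{criterion} shows that $V$ is reflexive.

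(ii) Identify $K^4$ with $K^2\otimes K^2$, with coordinates $z_{ij}$ for $i,j\in\{0,1\}$. Let $Q$ be the cone of all tensors $u\otimes v$, and put
$$
V=\{u\otimes v\mid u_0^pv_1=u_1^pv_0\}.
$$
This is the cone over the graph of the Frobenius map in $\PP^1\times\PP^1$, which is a smooth curve. It is the zero set of
$$
z_{00}z_{11}-z_{01}z_{10},\qquad z_{00}^{p-1}z_{01}-z_{10}^p,\qquad z_{01}^p-z_{10}z_{11}^{p-1}.
$$
The differential of the Frobenius map is zero, so the tangent space of $V$ at $u\otimes v\ne0$ is $K^2\otimes v$. Its orthogonal complement is $K^2\otimes v^\perp$. Every direction $v$ occurs, so $V^*=Q$. The gradient of the $2\times2$ determinant is a linear bijection which preserves $Q$. Hence $V^{**}=Q^*=Q\ne V$.
\end{proof}

\begin{corollary}[Main corollary] \label{maincor}
An irreducible projective variety over $K$ is reflexive in each of the following cases:
\begin{enumerate}[\upshape (i)]
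\item its degree is less than $p$;
\item $p$ is odd, and it is a component of an intersection of quadrics;
\item $p$ is odd, and it is a Schubert variety in $G/P$, or $G/P$ itself. Here $G$ is semisimple, $P$ is a reduced parabolic subgroup, and $G/P$ is embedded by the complete linear system of an ample line bundle.
\end{enumerate}
In each case, all irreducible components of all linear sections of the variety are reflexive too.
\end{corollary}

\begin{proof}
An irreducible variety of degree $\delta$ is the zero set of polynomials of degree at most $\delta$ \cite[Prop.~3]{Hei}. For a cone, we can replace these polynomials by their homogeneous parts. In case (iii), $G/P$ is cut out by quadrics, and its Schubert varieties are cut out in $G/P$ by linear forms \cite{Ram}. So theorem \ref{main} (i) applies in all three cases, and it still applies in cases (i) and (iii) after adding linear equations.

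For the linear sections in case (ii), we mean the components of the linear sections of the given intersection of quadrics. These are again covered by theorem \ref{main} (i).
\end{proof}

Reflexivity also restores Segre's formula for the dimension of the dual of a hypersurface.

\begin{corollary}
Let $f$ be an irreducible form of degree $d$, where $2\le d<p$, and let $V$ be its zero set. If $\rho$ is the rank of $\hess f$ at the generic point of $V$, then the cone $V^*$ has dimension $\rho-1$.
\end{corollary}

\begin{proof}
Put $M=(\hess f)(x)$. By Euler's formula, $Mx=(d-1)(\nabla f)(x)$, and $d-1\ne0$ in $K$. Since $M$ is symmetric, $\ker M\subseteq T_xV$. Moreover, $(\nabla f)(x)\in M\,T_xV$.

We have $y=\lambda\,(\nabla f)(x)$ with $\lambda$ transcendental over $K(x)$, and $L=K(x,\lambda)$. So $\Der y=M\,T_xV$, which has dimension $(n-1)-(n-\rho)=\rho-1$. As $V$ is reflexive, $\Der y=T_yV^*$.
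\end{proof}

\section{Forms with small Hessian rank} \label{sec:small}

If $\deg f<p$ and $w\cdot\nabla f=0$ for a nonzero $w\in K^n$, then $f$ is a polynomial in $n-1$ linear forms. Indeed, we may take $w$ to be a coordinate vector, and no exponent in $f$ is a positive multiple of $p$.

\begin{proposition} \label{four}
Let $n\le4$, and let $f\in K[X]$ be a form of degree $d$, where $2\le d<p$. If $\det\hess f=0$, then $w\cdot\nabla f=0$ for some nonzero $w\in K^n$.
\end{proposition}

\begin{proof}
Suppose that there is no such $w$. By theorem \ref{gradient} (ii), there is a nonzero $R\in K[Y]$ with $R(\nabla f)=0$. Take $R$ homogeneous and of minimum degree. Then $R$ is not a $p$-th power, so $\nabla R\ne0$. By minimality, $(\nabla R)(\nabla f)\ne0$. Write
$$
(\nabla R)(\nabla f)=c\,\psi,
$$
where $c\in K[X]$ and $\psi_1,\ldots,\psi_n$ are forms of the same degree without a common factor.

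The chain rule gives $(\hess f)\,\psi=0$. Since $(\hess f)\,X=(d-1)\nabla f$, we obtain the first of the following equations, and the second follows by differentiating it:
\begin{equation} \label{syz}
\psi\cdot\nabla f=0,\qquad \frac{\partial\psi}{\partial X_i}\cdot\nabla f=0\quad\mbox{for all } i.
\end{equation}
In particular, $\psi$ is not constant.

Call $h\in K[X]$ \emph{invariant} if $h(X+s\psi)=h(X)$. Comparing degrees in $s$, we see that every factor of a nonzero invariant polynomial is invariant. By theorem \ref{gradient} (i), the components of $\nabla f$ are invariant. Hence so are those of $c\,\psi$ and those of $\psi$. The coefficient of $s^{\deg\psi}$ in $\psi(X+s\psi)=\psi$ gives $\psi(\psi)=0$.

So the image of $\psi$ is contained in the zero set of $\psi$, which has dimension at most $n-2$. The closure of the image is a cone. It is not a line, because the $\psi_i$ are coprime and not all constant. It follows that $n=4$ and that this cone has dimension $2$.

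The ratios of the nonzero $\psi_i$ therefore generate a field of transcendence degree $1$ over $K$. Every such subfield of $K(X)$ is generated by one element \cite{Igu}. Write this element as $a/b$, where $a$ and $b$ are coprime forms of the same degree $\mu\ge1$. Then $\psi$ is proportional to $g(a,b)$, where $g=(g_1,\ldots,g_4)$ consists of binary forms of some degree $e\ge1$ without a common factor. The ideal of the $g_i$ contains powers of both variables, so the $g_i(a,b)$ have no common factor either. After scaling $g$,
$$
\psi=g(a,b).
$$
Among the linear factors of the nonzero $g_i$, two are independent. So two independent linear combinations of $a$ and $b$ are invariant, and hence $a$ and $b$ are invariant.

Take $\lambda\in K$ and $h\in\{a,b\}$, and put $v=g(\lambda,1)\in K^4$. Write $h(X+sv)=\sum_j h_js^j$. Modulo $a-\lambda b$, we have $\psi\equiv b^ev$, and so
$$
h=h(X+s\psi)\equiv\sum_j h_jb^{ej}s^j.
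$$
Since $a-\lambda b$ is coprime to $b$, it divides $h_j$ for all $j\ge1$. But $\deg h_j<\mu$ for these $j$, so $h_j=0$.

Thus $a$ and $b$ are unchanged by translations in the span $U$ of all vectors $g(\lambda,1)$. As $a$ and $b$ are nonproportional forms of the same degree, $\dim U\le2$. On the other hand, $U$ contains the image of $\psi$. So $\dim U=2$, and after a linear change of coordinates,
$$
\psi=(0,0,\psi_3,\psi_4),
$$
where $\psi_3$ and $\psi_4$ are coprime and nonconstant.

By assumption, $\partial f/\partial X_3\ne0$. The first equation in \eqref{syz} shows that $\psi_4$ divides $\partial f/\partial X_3$, so $\deg\psi_3=\deg\psi_4<p$. Both equations together give
$$
\psi_4\,\frac{\partial\psi_3}{\partial X_i}=\psi_3\,\frac{\partial\psi_4}{\partial X_i}
$$
for all $i$. So $\psi_3$ divides each of its partial derivatives, which are therefore zero. This contradicts $0<\deg\psi_3<p$.
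\end{proof}

\begin{theorem} \label{smallrank}
Let $d\ge2$.
\begin{enumerate}[\upshape (i)]
\item If $d<p$, then every form $f\in K[X]$ of degree $d$ with $r=\rk\hess f\le3$ is a polynomial in $r$ linear forms.
\item If $d\ge p$, then the ternary form $X_1^{d-p}(X_1^{p-1}X_2+X_3^p)$ has Hessian determinant zero, but it is not a polynomial in two linear forms.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) After removing variables, we may assume that the partial derivatives of $f$ are linearly independent over $K$. So the closure $Z$ of the image of $\nabla f$ spans $K^n$. By theorem \ref{gradient} (ii), $\dim Z=r$. We have to show that $n=r$, so suppose that $n>r$.

Choose $a\in K^n$ at which $\hess f$ has rank $r$. Choose a subspace of dimension $r+1$ which contains $a$ and a complement of $\ker(\hess f)(a)$. Let the columns of $C$ be a basis of this subspace, and put $\tilde f(z)=f(Cz)$, where $z=(z_1,\ldots,z_{r+1})$. Then
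$$
\nabla\tilde f=C\tp(\nabla f)(Cz)
\qquad\mbox{and}\qquad
\hess\tilde f=C\tp(\hess f)(Cz)\,C.
$$
By the choice of $C$, $\rk\hess\tilde f=r$. So the image of $\nabla\tilde f$ has dimension $r$. It is contained in $C\tp Z$, which is irreducible of dimension at most $r$. Hence it is dense in $C\tp Z$.

By proposition \ref{four}, a nonzero linear form vanishes on the image of $\nabla\tilde f$, and therefore on $C\tp Z$. This is impossible, because $Z$ spans $K^n$ and $C\tp$ is surjective.

(ii) The derivative with respect to $X_3$ is zero, so the Hessian determinant vanishes. Suppose that the form is unchanged by the substitution $X\mapsto X+sw$, where $w\in K^3$. Then so is its factor $X_1^{p-1}X_2+X_3^p$. The coefficient of $s$ gives
$$
w_2X_1^{p-1}-w_1X_1^{p-2}X_2=0,
$$
so $w_1=w_2=0$. The coefficient of $s^p$ then gives $w_3=0$.
\end{proof}

\end{document}
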